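\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{\mathbf{Z}}
\def\RR{\mathbf{R}}
\newcommand{\ro}{\varrho}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\SO{\mathrm{SO}}
\def\Ker{\mathrm{Ker}}
\def\Id{\mathrm{Id}}
\def\sA{\mathcal{A}}
\def\Prob{\mathsf{Prob}}
\def\Meas{\mathsf{Meas}}
\def\Homeo{\mathrm{Homeo}}
\def\Circle{\mathrm{S}^{1}}
\def\lcsc{l.c.s.c.\ }

\title[Superrigidity and a maximum principle]{Superrigidity, a maximum principle, \\
and actions on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

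\begin{abstract}
Bader, Furman and Shaker proved that a non-elementary action on the circle of an
irreducible lattice in a product of locally compact groups comes, up to a semi-conjugacy,
from one of the factors. We give a short proof of their theorem in its full generality,
without boundary theory, Weyl groups or bounded cohomology.
We take an equivariant harmonic family of probability measures on the circle, subtract it
from one of its translates, and consider the arcs on which the difference is largest.
By a maximum principle these arcs depend on only one factor of the product.
The same argument proves commensurator superrigidity for actions on the circle.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

Ghys \cite{Ghys:lattices} found an analogue of Margulis' superrigidity for the target group
$\Homeo_{+}(\Circle)$: an action on the circle of an irreducible lattice in a higher rank
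semi-simple Lie group either has a finite orbit, or comes from a quotient $\PSL_{2}(\RR)$
of the ambient group. For lattices in products of general locally compact second countable
(l.c.s.c.) groups, results of this kind were obtained by Navas \cite{Navas} under additional
hypotheses on the lattice and on the smoothness of the action. The general case is the first
main theorem of Bader, Furman and Shaker \cite{BFS}.
The purpose of this paper is to give a simpler proof of that theorem.

\begin{defns}
An action $\ro:\Gamma\to\Homeo_{+}(\Circle)$ is \emph{elementary} if it preserves a probability
measure. It is \emph{semi-conjugate} to an action $\ro_{0}$ if
$f\circ\ro(\gamma)=\ro_{0}(\gamma)\circ f$ for all $\gamma\in\Gamma$, where
$f:\Circle\to\Circle$ is some continuous monotonic map of degree at least one.
A lattice $\Gamma<G_{1}\times\cdots\times G_{n}$ is \emph{irreducible} if each of its coordinate
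projections $\pi_{i}(\Gamma)$ is dense in $G_{i}$.
We regard $\PSL_{2}(\RR)$ as a subgroup of $\Homeo_{+}(\Circle)$ through its projective action.
\end{defns}

\begin{mthm}[{Lattices in Products, \cite[Theorem A]{BFS}}]
\label{T:product}
Let $G_{1},\dots,G_{n}$, $n\ge 2$, be \lcsc groups in which every open normal subgroup has
finite index, and let $\Gamma<G=G_{1}\times\cdots\times G_{n}$ be an irreducible lattice.

Then for every non-elementary action $\ro:\Gamma\to\Homeo_{+}(\Circle)$ there are an index $i$
and a continuous epimorphism $p:G_{i}\to\PSL_{2}(\RR)$ such that $\ro$ is semi-conjugate to
$p\circ\pi_{i}|_{\Gamma}$.
\end{mthm}

The lattice need not be cocompact or finitely generated.
One more paragraph of argument gives the commensurator theorem of the same paper.

\begin{mthm}[{Commensurators, \cite[Theorem C]{BFS}}]
\label{T:commensurator}
Let $G$ be a \lcsc group in which every open normal subgroup has finite index, $\Gamma<G$ a lattice,
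and $\Lambda<G$ a dense subgroup which contains and commensurates $\Gamma$.

Then every action $\ro:\Lambda\to\Homeo_{+}(\Circle)$ with non-elementary restriction to $\Gamma$
is semi-conjugate to $p|_{\Lambda}$ for some continuous epimorphism $p:G\to\PSL_{2}(\RR)$.
When $G$ is topologically simple, $p$ is an isomorphism and $\Gamma$ is arithmetic.
\end{mthm}

The results of \cite{BFS} on simple algebraic groups, $\tilde{A}_{2}$ groups and cocycles
are not treated here.

Theorem~\ref{T:product} is proved as follows. The Markov--Kakutani theorem provides a
$\Gamma$-equivariant family $\{\nu_{g}\}_{g\in G}$ of probability measures on the circle which is
harmonic along each factor. It is not constant, so for some $a$ in some factor $G_{i}$ the
difference $\sigma_{g}=\nu_{ga}-\nu_{g}$ is non-zero. This difference is still harmonic along
the other factors. Since $\Gamma\backslash G$ has finite volume, the set where the function
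$x\mapsto\sigma_{g}([0,x])$ attains its maximum depends only on $\pi_{i}(g)$.
Hence an element of $\Gamma$ with a small $i$-th coordinate cannot move this set, or a given
translate of it, very far. This makes the action continuous in the topology of $G_{i}$.

\subsection{Remarks on earlier proofs}
The proof in \cite{BFS} starts from the amenability and double ergodicity of Poisson boundaries
\cite{BurgerMonod}, \cite{Kaimanovich}. It shows that boundary maps take values in finite subsets
of the circle, and then compares a generalized Weyl group with the symmetries of configurations
of such subsets. Bader and Furman \cite{BaderFurman} streamlined this argument by
establishing a stronger ergodic property of the boundary.
Burger \cite{Burger} gave a different proof, which combines the Burger--Monod splitting of
bounded cohomology with an extension criterion for the bounded Euler class.
It also rests on Poisson boundaries.

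Here all of this is replaced by Lemmas~\ref{L:existence} and \ref{L:maximum} and their
consequences in subsection~\ref{SS:peaks}.
We share with the earlier proofs two standard facts about the circle, neither of which
involves a lattice. Theorem~\ref{T:reduction} normalizes the action at the start, and
Theorem~\ref{T:lc} identifies the image once the action has been extended.
Their proofs are recalled in the Appendix.

\subsection{Remarks on the method}
The use of generalized harmonic maps for products and commensurators is due to Margulis and to
Gelander, Karlsson and Margulis \cite{GKM}; see also Monod \cite{Monod}.
The paper \cite{GKM} is the closest to ours in strategy. There one minimizes an energy for an
isometric action on a uniformly convex space, and finds that the distance from a harmonic map to
its translate by an element of one factor is constant.
Our maps are harmonic in the linear sense, so they exist without any integrability condition.
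The relevant distance, $\sup_{I}|\nu(I)-\nu'(I)|$ over arcs $I$, goes back to Ghys
\cite{Ghys:lattices} and is also used in \cite{BFS}. It is not strictly convex.
The point of the present paper is that its \emph{extremal arcs} already single out a factor.

Harmonic families are the same thing as stationary measures on the induced circle bundle.
Stationary measures for products of groups were exploited by Bader and Shalom \cite{BaderShalom},
and, for one-dimensional actions of lattices in Lie groups, by Deroin and Hurtado
\cite{DeroinHurtado}. The argument with the heaviest atoms in Lemma~\ref{L:atoms} is classical.
Lemma~\ref{L:unique} is a form of the uniqueness of the stationary measure on the circle, see
Deroin, Kleptsyn and Navas \cite{DKN}. We claim no novelty for proving such uniqueness by
elementary means; compare \cite{Luczynska}.
Lemma~\ref{L:extending} is a topological variant of the measurable extension lemma of \cite{BFS}.

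\subsection*{Organization of the paper}
Section~\ref{S:Harmonic} contains the two lemmas which use the lattice, and
Section~\ref{S:Circle} the facts which use the circle.
Theorems~\ref{T:product} and \ref{T:commensurator} are deduced in Sections~\ref{S:product}
and \ref{S:commensurator}. The Appendix, Section~\ref{S:Appendix}, contains only known material.

\section{Harmonic Maps and the Maximum Principle}
\label{S:Harmonic}

In this section $\Gamma$ is a lattice in a \lcsc group $G$, and $\Gamma$ acts on the circle.
Having a lattice, $G$ is unimodular. We write $\gamma x$ for $\ro(\gamma)x$, and similarly for
sets and measures.

\subsection{Harmonic maps}
Let $\Meas(\Circle)\supset\Prob(\Circle)$ be the Banach space of finite signed measures with the
total variation norm. Continuity of maps into it always refers to this norm.

\begin{defn}
A map $\sigma:G\to\Meas(\Circle)$, $g\mapsto\sigma_{g}$, is \emph{$\Gamma$-equivariant} if
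$\sigma_{\gamma g}=\gamma\sigma_{g}$ for all $\gamma\in\Gamma$, $g\in G$.
Given a probability measure $\mu$ on $G$, we call $\sigma$ \emph{$\mu$-harmonic} if it is
bounded, continuous, and
\[
	\sigma_{g}=\int\sigma_{gh}\,d\mu(h)\qquad(g\in G).
\]
\end{defn}

\begin{lem}[Existence]
\label{L:existence}
Suppose that $G=G_{1}\times\cdots\times G_{n}$, $n\ge1$, and let $\mu_{i}$ be a probability measure
on $G_{i}$ equivalent to its Haar measure. Then there is a $\Gamma$-equivariant map
$\nu:G\to\Prob(\Circle)$ which is $\mu_{i}$-harmonic for every $i$, and hence harmonic for the
product of any subfamily of the $\mu_{i}$.
\end{lem}

\begin{proof}
Let $Q$ be the set of weak-$*$ measurable maps $G\to\Prob(\Circle)$ which are equivariant almost
everywhere, taken modulo null sets. This is a convex weak-$*$ compact subset of the dual of
$L^{1}(G,C(\Circle))$. It is not empty: take a Borel fundamental domain $D$ and a point
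$x\in\Circle$, and send $\gamma D$ to $\delta_{\gamma x}$. The operators
\[
	(P_{i}\nu)_{g}=\int_{G_{i}}\nu_{gh}\,d\mu_{i}(h)
\]
preserve $Q$ and commute with each other. They are weak-$*$ continuous, being adjoints of
convolution operators. By the Markov--Kakutani theorem they have a common fixed point $\nu\in Q$.

Let $\varphi\in L^{1}(G)$ be the density of $\mu_{1}\times\cdots\times\mu_{n}$.
Since $\nu=P_{1}\cdots P_{n}\nu$, for almost every $g$ we have
\[
	\nu_{g}=\int_{G}\nu_{h}\,\varphi(g^{-1}h)\,dh.
\]
The right hand side is norm continuous in $g$, because translation is continuous in $L^{1}(G)$.
Take it as the representative of $\nu$. Equivariance and harmonicity are now almost everywhere
identities between continuous maps, so they hold everywhere.
\end{proof}

\subsection{The maximum principle}

\begin{lem}[Maximum Principle]
\label{L:maximum}
Let $H<G$ be a closed subgroup with $\Gamma H$ dense in $G$, let $\mu$ be a probability measure
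with support $H$, and let $\sigma:G\to\Meas(\Circle)$ be $\Gamma$-equivariant and $\mu$-harmonic.
Let $\sA$ be a non-empty $\Gamma$-invariant family of Borel subsets of $\Circle$. Then
\begin{enumerate}
\item the number $m(g)=\sup_{A\in\sA}\sigma_{g}(A)$ does not depend on $g\in G$;
\item for $g\in G$ and $h\in H$, the same sets $A\in\sA$ attain this supremum for $\sigma_{g}$
	and for $\sigma_{gh}$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $m$ is bounded, continuous and left $\Gamma$-invariant, so we view it as a function
on the probability space $\Gamma\backslash G$. Put $Pm(g)=\int m(gh)\,d\mu(h)$.
Harmonicity of $\sigma$ gives $m\le Pm$. The measure on $\Gamma\backslash G$ is $G$-invariant,
so $m$ and $Pm$ have the same integral, and hence $m=Pm$ almost everywhere.
Using invariance once more,
\[
	\int_{\Gamma\backslash G}\int_{H}\bigl(m(gh)-m(g)\bigr)^{2}\,d\mu(h)\,dg
	=2\int_{\Gamma\backslash G}m\,(m-Pm)\,dg=0.
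\]
By continuity $m(gh)=m(g)$ for all $g\in G$ and $h\in H$. So $m$ is constant on the dense set
$\Gamma H$, which proves (1).

If $\sigma_{g}(A)=m$, then the continuous function $h\mapsto\sigma_{gh}(A)$ on $H$ is at most $m$
and has $\mu$-average $m$. It is therefore identically $m$.
Exchanging the roles of $g$ and $gh$ completes the proof of (2).
\end{proof}

\section{Features of the Circle}
\label{S:Circle}

We identify $\Circle$ with $\RR/\ZZ$, and write $[x,y]$ for the positively oriented closed arc from
$x$ to $y$, with $[x,x]=\{x\}$.

\subsection{Minimal and strongly proximal actions}

\begin{prop}[{Minimal Sets, see \cite[\S5]{Ghys:circle}}]
\label{P:minimal}
An action on the circle without finite orbits has exactly one minimal non-empty closed invariant
set, and is semi-conjugate to a minimal action by a map of degree one.
\end{prop}

An action is \emph{minimal and strongly proximal} if every proper closed subset of $\Circle$ can be
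moved into every non-empty open set. Such an action is non-elementary, since a closed half-circle of
measure at least $1/2$ can be moved into each of three disjoint arcs.
In the other direction one has:

\begin{thm}[{Margulis \cite{Margulis:circle}, Ghys \cite[\S5.2]{Ghys:circle}}]
\label{T:reduction}
A non-elementary action on the circle can be semi-conjugated to a minimal and strongly proximal one.
\end{thm}

\subsection{Atoms and peak sets}
\label{SS:peaks}
We apply the Maximum Principle twice, first to points and then to arcs.

\begin{lem}[No atoms]
\label{L:atoms}
Suppose that the lattice $\Gamma<G$ has no finite orbit on $\Circle$, and that $\mu$ has support $G$.
If $\nu:G\to\Prob(\Circle)$ is $\Gamma$-equivariant and $\mu$-harmonic, then no $\nu_{g}$ has an atom.
\end{lem}

\begin{proof}
In Lemma~\ref{L:maximum} take $H=G$ and let $\sA$ consist of the singletons. If $m>0$, the heaviest
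atoms of $\nu_{g}$ form a finite non-empty set which does not depend on $g$.
By equivariance this set is $\Gamma$-invariant, a contradiction.
\end{proof}

Let $\Meas_{0}(\Circle)$ be the space of signed measures with no atoms and with total mass zero.
For $\tau\in\Meas_{0}(\Circle)$ the formula $F_{\tau}(x)=\tau([0,x])$ defines a continuous function
on the circle, and $\tau([x,y])=F_{\tau}(y)-F_{\tau}(x)$ for all $x,y$.

\begin{defn}
The \emph{peak set} of $\tau\in\Meas_{0}(\Circle)$ is the non-empty closed set
\[
	K(\tau)=\{y\in\Circle \mid F_{\tau}(y)=\max F_{\tau}\}.
\]
\end{defn}

We shall use three properties of peak sets.
\begin{itemize}
\item[(a)]
	$K(\tau)$ is the set of terminal points $y$ of the arcs $[x,y]$ of largest $\tau$-measure.
	In particular $K(f\tau)=fK(\tau)$ for $f\in\Homeo_{+}(\Circle)$.
\item[(b)]
	If $\tau\ne0$ then $F_{\tau}$ is not constant. So some arc has positive $\tau$-measure,
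	and $K(\tau)$ and $K(-\tau)$ are disjoint. In particular $K(\tau)\neq\Circle$.
\item[(c)]
	For an open set $J\subsetneq\Circle$, the condition $K(\tau)\subset J$ is open in $\tau$.
	Indeed, it says that $\max_{\Circle\setminus J}F_{\tau}<\max F_{\tau}$.
\end{itemize}

\begin{lem}[Peak sets]
\label{L:peaks}
Let $H$, $\mu$ and $\sigma$ be as in Lemma~\ref{L:maximum}. Suppose that $\sigma$ takes values in
$\Meas_{0}(\Circle)$ and is not identically zero. Then $\sigma_{e}\ne0$, and
\[
	K(\sigma_{\gamma h})=\gamma K(\sigma_{e})\qquad(\gamma\in\Gamma,\ h\in H).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{L:maximum} to the family of all arcs $[x,y]$.
By (b) the constant $m$ is positive, so $\sigma_{e}\neq0$.
By part (2) and (a), $K(\sigma_{\gamma h})=K(\sigma_{\gamma})=K(\gamma\sigma_{e})=\gamma K(\sigma_{e})$.
\end{proof}

\subsection{An extension lemma}

\begin{lem}[Extension]
\label{L:extending}
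Let $\ro:\Lambda\to\Homeo_{+}(\Circle)$ be minimal and strongly proximal, and let $\pi:\Lambda\to L$
be a homomorphism with dense image in a \lcsc group. Suppose that there is a continuous map
$\sigma:L\to\Meas_{0}(\Circle)$ with $\sigma_{e}\ne0$ and
\[
	K(\sigma_{\pi(\lambda)})=\lambda K(\sigma_{e})\qquad(\lambda\in\Lambda).
\]
Then $\ro=\bar\ro\circ\pi$ for a continuous homomorphism $\bar\ro:L\to\Homeo_{+}(\Circle)$.
\end{lem}

\begin{proof}
We claim that $\pi(\lambda_{j})\to e$ implies $\ro(\lambda_{j})\to\Id$ uniformly.
Let $K=K(\sigma_{e})$, a proper closed set by (b). Given an open arc $J$, choose $\alpha\in\Lambda$
with $K(\sigma_{\pi(\alpha)})=\alpha K\subset J$. By (c), for all large $j$
\[
	\lambda_{j}\alpha K=K(\sigma_{\pi(\lambda_{j})\pi(\alpha)})\subset J.
\]
Thus $\lambda_{j}$ sends some point of $J$ into $J$.

Fix $N\ge3$ and apply this to the arcs $J_{k}=(\frac{k}{N},\frac{k+1}{N})$, $k\in\ZZ/N\ZZ$.
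For large $j$ we get points $x_{k}\in J_{k}$ with $\lambda_{j}x_{k}\in J_{k}$.
The arcs $[x_{k},x_{k+1}]$ cover the circle, and each of them lies in $(\frac{k}{N},\frac{k+2}{N})$
together with its image $[\lambda_{j}x_{k},\lambda_{j}x_{k+1}]$.
So $\lambda_{j}$ moves no point by more than $2/N$, proving the claim.

The rest is the usual extension by continuity. If $\pi(\lambda_{j})\to g\in L$, then
$\pi(\lambda_{j}\lambda_{k}^{-1})$ and $\pi(\lambda_{j}^{-1}\lambda_{k})$ tend to $e$ as $j,k\to\infty$.
By the claim, $\ro(\lambda_{j})$ and $\ro(\lambda_{j})^{-1}$ are uniformly Cauchy, so
$\ro(\lambda_{j})$ converges to a homeomorphism $\bar\ro(g)$.
Interlacing two sequences shows that the limit depends only on $g$.
It follows that $\bar\ro$ is a continuous homomorphism with $\bar\ro\circ\pi=\ro$.
\end{proof}

\subsection{Continuous actions of locally compact groups}
The following consequence of the solution of Hilbert's fifth problem is well known; see
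\cite[\S4.1]{Ghys:circle}, \cite{Furman} and \cite[Theorem 1.8]{Burger}.

\begin{thm}
\label{T:lc}
Let $L$ be a \lcsc group and $\bar\ro:L\to\Homeo_{+}(\Circle)$ a continuous, minimal and strongly
proximal action. Then either $\Ker(\bar\ro)$ is open and of infinite index, or $\bar\ro(L)$ is
conjugate to $\PSL_{2}(\RR)$ in $\Homeo_{+}(\Circle)$.
\end{thm}

\section{Superrigidity for Products}
\label{S:product}

\begin{proof}[Proof of Theorem~\ref{T:product}]
By Theorem~\ref{T:reduction} we may assume that $\ro$ is minimal and strongly proximal.
Take $\mu_{1},\dots,\mu_{n}$ and $\nu:G\to\Prob(\Circle)$ as in Lemma~\ref{L:existence}.
By Lemma~\ref{L:atoms} the measures $\nu_{g}$ have no atoms.
The map $\nu$ is not constant, for otherwise its value would be a $\Gamma$-invariant measure.
As the factors generate $G$, there are an index $i$ and an element $a\in G_{i}$ for which
\[
	\sigma:G\to\Meas_{0}(\Circle),\qquad \sigma_{g}=\nu_{ga}-\nu_{g}
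\]
is not identically zero. This map is $\Gamma$-equivariant.

Let $H=\prod_{j\ne i}G_{j}$ and $\mu=\prod_{j\ne i}\mu_{j}$.
Since $a$ commutes with $H$, the map $\sigma$ is $\mu$-harmonic:
\[
	\int_{H}\sigma_{gh}\,d\mu(h)=\int_{H}(\nu_{gah}-\nu_{gh})\,d\mu(h)=\nu_{ga}-\nu_{g}=\sigma_{g}.
\]
By irreducibility $\Gamma H$ is dense in $G$. As $\pi_{i}(\gamma)\in\gamma H$,
Lemma~\ref{L:peaks} gives $\sigma_{e}\ne0$ and
\[
	K(\sigma_{\pi_{i}(\gamma)})=\gamma K(\sigma_{e})\qquad(\gamma\in\Gamma).
\]
Lemma~\ref{L:extending}, applied to $\pi_{i}:\Gamma\to G_{i}$ and $\sigma|_{G_{i}}$, now yields a
continuous action $\bar\ro:G_{i}\to\Homeo_{+}(\Circle)$ with $\ro=\bar\ro\circ\pi_{i}|_{\Gamma}$.
It is minimal and strongly proximal because $\ro$ is.
By Theorem~\ref{T:lc} and the hypothesis on open normal subgroups, $\bar\ro$ is conjugate to an
epimorphism $p:G_{i}\to\PSL_{2}(\RR)$.
\end{proof}

\begin{rem}
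Theorem~\ref{T:lc} and the hypothesis on open normal subgroups enter only in the last sentence.
Without them we have shown, for arbitrary \lcsc factors, that a minimal and strongly proximal action
of an irreducible lattice extends continuously through one factor. This part of the proof uses
nothing beyond basic measure theory and the Markov--Kakutani theorem.
\end{rem}

\section{Superrigidity for Commensurators}
\label{S:commensurator}

Fix a probability measure $\mu$ on $G$ equivalent to the Haar measure.

\begin{lem}[Uniqueness]
\label{L:unique}
If a lattice $\Gamma<G$ acts on $\Circle$ without finite orbits, there is only one
$\Gamma$-equivariant $\mu$-harmonic map $G\to\Prob(\Circle)$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:atoms}, the difference $\sigma$ of two such maps takes values in $\Meas_{0}(\Circle)$.
If it is not identically zero, apply Lemma~\ref{L:peaks} to $\sigma$ and to $-\sigma$, with $H=G$ and
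$h=\gamma^{-1}$. We find that $K(\sigma_{e})$ and $K(-\sigma_{e})$ are $\Gamma$-invariant.
They are disjoint by (b), contrary to Proposition~\ref{P:minimal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:commensurator}]
By Theorem~\ref{T:reduction} we may replace $\ro$ by a minimal and strongly proximal action of
$\Lambda$. In the new action $\Gamma$ still has no finite orbit. Indeed, the preimage of such an orbit
under the semi-conjugacy would be a finite union of closed arcs, and its boundary would be a finite
non-empty set invariant under the original action of $\Gamma$.
Subgroups of finite index in $\Gamma$ then have no finite orbits either.

Let $\nu$ be the $\Gamma$-equivariant $\mu$-harmonic map of Lemma~\ref{L:existence}, with $n=1$.
For $\lambda\in\Lambda$, both $\nu$ and $g\mapsto\lambda^{-1}\nu_{\lambda g}$ are $\mu$-harmonic and
equivariant under the lattice $\Gamma\cap\lambda^{-1}\Gamma\lambda$.
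By Lemma~\ref{L:unique} they coincide. So $\nu$ is $\Lambda$-equivariant, and in particular it is
not constant.

Choose $a\in G$ with $\nu_{a}\ne\nu_{e}$ and put $\sigma_{g}=\nu_{ga}-\nu_{g}$.
This lies in $\Meas_{0}(\Circle)$ by Lemma~\ref{L:atoms}, and $K(\sigma_{\lambda})=\lambda K(\sigma_{e})$
by (a). By Lemma~\ref{L:extending} the action extends continuously to $G$, and by Theorem~\ref{T:lc}
the extension is conjugate to an epimorphism $p:G\to\PSL_{2}(\RR)$.

If $G$ is topologically simple then $p$ is injective, hence an isomorphism by the open mapping
theorem. Finally, a lattice in $\PSL_{2}(\RR)$ with a dense commensurator is arithmetic by
Margulis' criterion \cite[Chapter IX]{Margulis:book}.
\end{proof}

\section{Appendix}
\label{S:Appendix}

For the reader's convenience we recall the proofs of the two standard theorems quoted in
Section~\ref{S:Circle}. The arguments are essentially those of the sources cited there.

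\begin{proof}[Proof of Theorem~\ref{T:reduction}]
Let $\Gamma$ be the acting group, and pass to the minimal action of Proposition~\ref{P:minimal}.
It is still non-elementary: an invariant measure would have no atoms, and so would lift through the
semi-conjugacy, which is one-to-one over the complement of a countable set.

Call a closed arc \emph{contractible} if it has arbitrarily short $\Gamma$-translates.
The action is not equicontinuous, since a compact group preserves a probability measure.
So there are arcs with lengths tending to $0$ which have translates of length bounded below.
Infinitely many of these translates contain a common non-degenerate arc, and that arc is contractible.
By minimality the interiors of contractible arcs cover the circle. For $x\in\RR$ put
\[
	\theta(x)=\sup\{y\in[x,x+1) \mid [x,y]\text{ projects to a contractible arc}\}.
\]
Then $\theta(x)>x$, and $\theta$ is non-decreasing. It commutes with the group of all lifts of elements
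of $\Gamma$, which acts minimally on $\RR$.
The image of $\theta$ is invariant, hence dense, so $\theta$ has no jumps.
The set where $\theta$ is locally constant is open, invariant and proper, hence empty.
Thus $\theta$ induces a homeomorphism $\bar\theta$ of the circle commuting with $\Gamma$.

If $\bar\theta$ had no periodic point, it would have a unique invariant probability measure, which
$\Gamma$ would preserve. So some power $\bar\theta^{q}$, $q\ge1$, has a fixed point, and by minimality
$\bar\theta^{q}=\Id$. Now $\Gamma$ acts minimally on the circle $\Circle/\langle\bar\theta\rangle$.
A proper closed arc of this circle lifts to an interval $[x,y]$ with $y<\theta(x)$.
So a sequence of its translates shrinks to a point, and by minimality it can be moved into any
non-empty open set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lc}]
The kernel has infinite index because the action is minimal. Suppose it is not open.
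Dividing by it, we may assume that $L$ is non-discrete and acts faithfully.

Let $U$ be a compact neighborhood of $e$ whose elements move every point by less than $1/3$.
Their rotation numbers lie in $(-1/3,1/3)$. A subgroup contained in $U$ has compact closure,
so it is conjugate to a group of rotations, and the bound on rotation numbers forces it to be trivial.
A locally compact group with no small subgroups is a Lie group \cite{MontgomeryZippin}.
So $L$ is a Lie group, with identity component $L^{0}\neq\{e\}$.

The fixed point set of $L^{0}$ is closed, proper and $L$-invariant, hence empty.
Every $L^{0}$-orbit is therefore a connected set with more than one point, so it has an interior point
and is open. Thus $L^{0}$ is transitive. A connected Lie group acting faithfully and transitively on
the circle is conjugate to $\SO(2)$, or to the lift of $\PSL_{2}(\RR)$ to the $k$-fold cover of the
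circle for some $k\ge1$ \cite[\S4.1]{Ghys:circle}.
In all cases except $\PSL_{2}(\RR)$ itself, $L^{0}$ has a non-trivial finite characteristic subgroup.
The orbits of this subgroup are permuted by $L$ and have diameters bounded below, which contradicts
strong proximality. So we may take $L^{0}=\PSL_{2}(\RR)$.

Every automorphism of this Lie group is a conjugation by an element of $\PGL_{2}(\RR)$.
Its centralizer in $\Homeo(\Circle)$ is trivial, since each point is the only fixed point of some
parabolic element. Hence $L\subset\PGL_{2}(\RR)\cap\Homeo_{+}(\Circle)=\PSL_{2}(\RR)$.
\end{proof}

\end{document}
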